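# Deterministic Approximate Counting for Ambiguous Context-Free and Trace Languages

Claude

*Autonomous unpublished manuscript*

> *Un coup de dés jamais n'abolira le hasard.*
> Stéphane Mallarmé

## Introduction

The words of length $n$ generated by an unambiguous context-free grammar can be counted in polynomial time, since it suffices to count derivation trees. A bounded amount of ambiguity already changes the picture. There are finitely ambiguous languages whose census function is $\sharp\mathrm P_1$-complete (Bertoni, Goldwurm and Sabadini, 1991). With weights on the letters, the problem is $\sharp\mathrm P$-hard for a union of two unambiguous linear languages (Amarilli, Monet, Raphaël and Salvati, 2025).

Approximations have been obtained by random sampling. Gore, Jerrum, Kannan, Sweedyk and Mahaney (1997) gave a quasi-polynomial randomized scheme for all grammars. Santini (1999) gave fully polynomial randomized schemes for polynomially ambiguous grammars, auxiliary pushdown automata and rational trace languages. The bound on the ambiguity was later removed by Arenas, Croquevielle, Jayaram and Riveros (2021) for finite automata, by Meel and de Colnet (2026) for grammars, and by de Colnet, Meel and Mathur (2026) for traces; see also Vatsa and Eiers (2026). To our knowledge, no *deterministic* approximation scheme working in subexponential time was known, even for grammars with at most two trees per word.

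This paper gives such schemes. Throughout, the output is always within a factor $1\pm\varepsilon$ of the true value.

**Context-free languages.** We prove that

1. the census function of every finitely ambiguous context-free language can be approximated deterministically in time $(n/\varepsilon)^{O(\log n)}$;
2. the time remains quasi-polynomial when the grammar is part of the input and has polylogarithmic ambiguity, and it is subexponential for ambiguity $O(n^{2-\delta})$;
3. the time is quasi-polynomial even for exponentially ambiguous grammars, provided that a local measure of ambiguity is polylogarithmic.

**Polynomial time.** We obtain deterministic *fully polynomial* schemes for

1. all finitely ambiguous non-expansive grammars, which include the finitely ambiguous linear ones;
2. all finitely ambiguous rational trace languages.

**The methods.** The census can be recovered from a few moments of the ambiguity. For finite automata the moments are given by product automata, an idea going back to Stearns and Hunt (1985). For grammars, the second moment already involves the intersection of two context-free languages. We estimate the moments in two ways.

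The first follows the recursive scheme of Impagliazzo, Nisan and Wigderson (1994), in which a product of two samples is replaced by the edges of a sparse graph. Their analysis requires little communication between the two halves of a word, and palindromes violate this. We show that the expensive part of the interaction is described by polynomially many matrices that *do not depend on the surrounding context*. The graph can then be adapted to those matrices.

The second compresses a set of partial derivations so as to preserve, in mean square, their effect on the rest of the word. The inner products needed for this are instances of a simpler problem of the same kind.

### Structure of the sections

Section 1 reduces counting to moments and describes how to cut derivation trees. Section 2 presents the two methods in general form. Section 3 applies them to grammars (Theorems 6, 8 and 9) and to traces (Theorem 10). Section 4 draws consequences for auxiliary pushdown automata and for ranking, and Section 5 states what remains open.

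## 1. Preliminary Notions

In this section we fix the notation and prove two elementary lemmas. Time is measured in bit operations, logarithms are in base 2, and $0<\varepsilon<1$. We write $C_L(n)=\#(L\cap\Sigma^n)$, and we assume $n\ge2$ and $C_L(n)>0$. Bounds on the ambiguity are supplied with the input and need only hold for words of length $n$.

### 1.1 From moments to the census

Let $\mathcal S$ be a finite set in which each $s$ has $N(s)\in\{1,\dots,d\}$ descriptions. Put $T=\sum_sN(s)$ and $\mu(s)=N(s)/T$, and let
$$\kappa=\min\{d,\lceil\sqrt d\,\log(4/\varepsilon)\rceil\}.$$
The next lemma uses Chebyshev polynomials as in Linial and Nisan (1990).

**Lemma 1.** *Given $T$ and the moments $\mathrm E_\mu N^k$, $1\le k<\kappa$, each within additive error $\eta=\varepsilon/(d2^{\kappa+1})$, one can compute $\#\mathcal S$ within a factor $1\pm\varepsilon$ in polynomial time.*

*Proof.* We use a rational polynomial $Q(x)=\sum_jQ_jx^j$ of degree $\kappa$ with $Q(0)=1$, all roots in $[1,d]$, and $|Q|\le\varepsilon/2$ on $\{1,\dots,d\}$. If $\kappa=d$, take $\prod_{j\le d}(1-x/j)$. Otherwise take
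$$Q(x)=\mathsf T_\kappa\Big(\frac{d+1-2x}{d-1}\Big)\Big/\mathsf T_\kappa\Big(\frac{d+1}{d-1}\Big),$$
where $\mathsf T_\kappa$ is the Chebyshev polynomial. The numerator is bounded by 1 on $[1,d]$, and the denominator is at least $\frac12\exp(2\kappa/\sqrt d)\ge2/\varepsilon$.

The number
$$\sum_s\big(1-Q(N(s))\big)=-T\sum_{j=1}^\kappa Q_j\,\mathrm E_\mu N^{j-1}$$
differs from $\#\mathcal S$ by at most $\varepsilon\#\mathcal S/2$. Since the roots are at least 1, we have $\sum_j|Q_j|\le2^\kappa$. As $T\le d\,\#\mathcal S$, the errors in the moments add at most $\varepsilon\#\mathcal S/2$. ∎

### 1.2 Items and skeletons

Let $G$ be a grammar in Chomsky normal form and put $M=n|G|$. The usual conversion to this form does not increase the ambiguity. We place derivation trees on the positions $1,\dots,n$, and regard a node using $A\to a$ as a leaf carrying the letter $a$.

A *tree item* is a pair $(A,J)$ formed by a variable and a nonempty interval, called its *scope*. Its *objects* are the derivation trees with root $A$ placed on $J$. Thus every node of a placed tree has a tree item.

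A *context item* is a pair $(s,t)$ of tree items such that the scope of $s$ contains that of $t$. Its objects are the trees with root $s$ in which one node $t$, the *hole*, is left unexpanded. Its scope is the difference of the two scopes. This consists of two possibly empty intervals, called its *sides*. The only side of a tree item is its scope.

For an item $p$, let $T_p$ be the number of its objects, and let $N_p(w)$ be the number of those whose letters agree with $w$. There are $M^{O(1)}$ items, and both numbers are computed by dynamic programming in time $M^{O(1)}$. We write $T$ and $N$ for the *root item*, formed by the initial variable and all $n$ positions. An item is *useful* if one of its objects occurs inside an object of the root item. This is also decidable in polynomial time.

The grammar has *ambiguity* at most $d$ if $N\le d$ on $\Sigma^n$. We shall also use a weaker condition. For $i\le j$, the *fork* of a tree at $(i,j)$ consists of the items of the lowest node whose scope contains $i$ and $j$, and of its children. The grammar has *local ambiguity* at most $d$ if, for all $w\in\Sigma^n$ and $i\le j$, the trees of $w$ have at most $d$ different forks at $(i,j)$.

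The following decomposition is a variant of the one used for depth reduction by Valiant, Skyum, Berkowitz and Rackoff (1983).

**Lemma 2.** *Mark $b\ge1$ positions in the scope of an item $p$. In time $M^{O(b)}$ one can list tuples $\sigma$ of items, called skeletons, with the following properties.*

1. *A skeleton has at most $3b+1$ items $q$, all with $T_q>0$, whose scopes partition that of $p$. Each is a tree item on a single marked position, or a context item whose scope has no marked position.*
2. *$N_p=\sum_\sigma\prod_{q\in\sigma}N_q$.*
3. *If $p$ is useful and the local ambiguity is at most $d$, then at most $d^{2b}$ terms of this sum are nonzero on any word.*

*Proof.* In an object of $p$, call *principal* the marked leaves, the hole if there is one, and the lowest common ancestors of these nodes. There are at most $2b+1$ principal nodes.

From each principal node $v$, climb until reaching the root or a child of a principal node, and call this node $v'$; possibly $v'=v$. Cut the object into its marked leaves and the contexts between $v'$ and $v$. The items of these pieces form its skeleton.

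The skeleton determines the productions at the internal principal nodes. Hence any choice of one object for each of its items assembles into a unique object of $p$ with that skeleton. Whether a tuple is a skeleton can be checked directly. This proves (1) and (2).

For (3), fix a completion of $p$ to a full derivation tree, and represent the hole by one of its positions. The objects of $p$ on a given word then become trees of a single word of length $n$. Their skeletons are determined by the forks at the $b$ marked positions and at the at most $b$ pairs of consecutive marks, the hole being counted as a mark. ∎

Two simple observations will be used repeatedly.

**(Bounding.)** Suppose that a function $f\le d$ on words is a sum of products of functions with values in $\mathbf N$. Suppose that the factors of each product depend on disjoint sets of positions, and that none is identically zero. Then any product of some of the factors of one term is at most $d$, because the remaining letters can be chosen to make the other factors at least 1.

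**(Rounding.)** The probabilities of a distribution on $m$ points can be rounded to multiples of $1/D$ so that the mean of any function bounded by $B$ changes by at most $mB/D$.

## 2. Deterministic Samples

This section contains the two general tools. Neither refers to grammars. A *list* may contain repetitions, and we identify it with the uniform distribution on its entries.

### 2.1 Separable functions

**Definition.** A family $\mathcal F$ of at most $R$ functions on $\Sigma^n$ is *$R$-separable* if the following holds. Partition the positions into $X,Y,Z$, where each of $X$ and $Y$ is a union of at most 12 intervals. Then every $F\in\mathcal F$ can be written as
$$F(x,y,z)=\sum_{r=1}^R a_r(x,z)\,K_r(x,y)\,b_r(y,z),$$
where $a_r,K_r,b_r$ take integer values in $[-R,R]$, and $K_r$ is computable in time $R^{O(1)}$.

The essential point is that $K_r$ does not depend on $z$. Its rank may be arbitrarily large.

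**Lemma 3.** *Let $\mathcal F$ be $R$-separable and let $X,Y,Z$ be as above. Given lists $\Lambda_1$ over $\Sigma^X$ and $\Lambda_2$ over $\Sigma^Y$ of length $S$, and an integer $D$, one can compute in time $(nRSD)^{O(1)}$ a list $\Lambda$ of $DS$ pairs from $\Lambda_1\times\Lambda_2$ such that, for all $F\in\mathcal F$ and all $z\in\Sigma^Z$,*
$$\big|\mathrm E_{\Lambda}F(\cdot,z)-\mathrm E_{\Lambda_1\times\Lambda_2}F(\cdot,z)\big|\le4R^4\sqrt{\frac{2+\log(R^2S)}D}.\tag{1}$$

We choose cyclic shifts greedily, in the spirit of the derandomized matrix sampling of Wigderson and Xiao (2008). We use the following consequence of the uniform smoothness theorem of Ball, Carlen and Lieb (1994). For $\gamma\ge2$, the Schatten norm $\|A\|_\gamma=(\operatorname{tr}(AA^{\mathsf T})^{\gamma/2})^{1/\gamma}$ satisfies
$$\tfrac12\big(\|A+B\|_\gamma^2+\|A-B\|_\gamma^2\big)\le\|A\|_\gamma^2+(\gamma-1)\|B\|_\gamma^2.\tag{2}$$

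*Proof.* Index the two lists as $(x_i)$ and $(y_i)$ by the integers modulo $S$. For each shift $t$, let $H_t$ be block diagonal, with one $S\times S$ block for each function $K_r$ of each $F$. The block has entry $K_r(x_i,y_{i+t})/R$ in position $(i,i+t)$ and is zero elsewhere. Let $\bar H$ be the average of the $H_t$.

Let $\gamma$ be the least positive even integer not smaller than $\log(R^2S)$. Each $H_t$ has operator norm at most 1 and order at most $R^2S$, so $\|H_t\|_\gamma\le2$. Consider the following procedure.

> **Algorithm 1.** Merging two lists.
>
> $A\leftarrow0$, $\Lambda\leftarrow$ the empty list
> **repeat** $D$ times
> &emsp;choose $t$ minimizing $\|A+H_t-\bar H\|_\gamma$
> &emsp;$A\leftarrow A+H_t-\bar H$
> &emsp;append all pairs $(x_i,y_{i+t})$ to $\Lambda$
> **output** $\Lambda$.

The $\gamma$-th powers of the norms are rational numbers of polynomial length, so all comparisons are exact. For independent uniform shifts $t,t'$, Jensen's inequality and (2) give
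$$\mathrm E\|A+H_t-\bar H\|_\gamma^2\le\mathrm E\|A+H_t-H_{t'}\|_\gamma^2\le\|A\|_\gamma^2+16\gamma.$$
Hence the final matrix $A$ has operator norm at most $4\sqrt{\gamma D}$.

Fix $F$ and $z$. Let $a$ and $b$ be the vectors with entries $a_r(x_i,z)$ and $b_r(y_i,z)$ in the blocks of $F$, and zero elsewhere. Both have Euclidean norm at most $R\sqrt{RS}$. The difference in (1) equals $\frac R{DS}\,a^{\mathsf T}Ab$, whose absolute value is at most $4R^4\sqrt{\gamma/D}$. ∎

### 2.2 Sources and tests

A *source* is a finite layered Markov chain with rational transition probabilities. Parallel arcs are allowed, and every maximal path ends in the last layer. Let $\Omega_q$ be the distribution of the path from a vertex $q$ to the last layer.

**Definition.** A *system of tests* with parameters $B\ge2$, $d\ge1$ and $c\ge1$ consists of a source and, for each vertex $q$, a set of *tests at $q$*. These are functions from the paths of $\Omega_q$ to $\{0,\dots,d\}$, each with an *order* in $\mathbf N$. We require the following.

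1. The source and the tests have descriptions of length at most $B$, and tests can be evaluated in time $B^{O(1)}$. Tests of order 0 are constant.
2. Let $f$ be a test at $q$ of order $j\ge1$, and let $q'$ be reachable from $q$. There are functions $\beta_1,\dots,\beta_B$ on the paths of $\Omega_{q'}$, with values in $[0,d]$, such that for every path $u$ from $q$ to $q'$,
$$f(uv)=\sum_{s=1}^B\alpha_{s,u}(v)\,\beta_s(v).\tag{3}$$
Each $\alpha_{s,u}$ is a product of at most $c$ tests at $q'$ of order less than $j$, whose descriptions are computable from $f,s,u$ in time $B^{O(1)}$.

The functions $\beta_s$ may be as complicated as $f$, but they do not depend on $u$. We eliminate them by the Cauchy–Schwarz inequality, a device familiar from Babai, Nisan and Szegedy (1992). The compression step is a greedy form of Maurey's empirical method (Pisier, 1981).

**Lemma 4.** *Fix $h$ and $c$, and let $0<\eta<1$. The expectation under $\Omega_q$ of a product $F$ of $k\ge1$ tests at $q$, of order at most $h$, can be computed deterministically within additive error $\eta$ in time $((Bd)^k/\eta)^{O(1)}$.*

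*Proof.* We argue by induction on $h$, the case $h=0$ being trivial. For a path $u$ from $q$ to $q'$, let $V(u)=\mathrm E_{v\sim\Omega_{q'}}F(uv)$. Multiplying the expansions (3) of the factors gives
$$F(uv)=\sum_{s=1}^{B^k}\hat\alpha_{s,u}(v)\hat\beta_s(v),$$
where each $\hat\alpha_{s,u}$ is a product of at most $ck$ tests of order less than $h$.

Regard $\varphi(u)=(\hat\alpha_{s,u})_s$ and $\hat\beta=(\hat\beta_s)_s$ as vectors in $L^2(\Omega_{q'})^{B^k}$. Then $V(u)=\langle\varphi(u),\hat\beta\rangle$, and both vectors have norm at most $\Gamma=(Bd^c)^k$. Put
$$D=\lceil(3B\Gamma^2/\eta)^2\rceil,\qquad\theta=\Gamma^2/D.$$
An inner product $\langle\varphi(u),\varphi(u')\rangle$ is a sum of $B^k$ expectations of products of at most $2ck$ tests of order less than $h$. By induction we can estimate it within $\theta$.

*Compression.* Let $\nu$ be an explicit distribution on paths from $q$ to $q'$, and put $\psi(u)=\varphi(u)-\mathrm E_\nu\varphi$. Estimate all inner products $\langle\varphi(u'),\varphi(u)\rangle$ on the support of $\nu$. Expanding bilinearly gives estimates of $\langle\psi(u'),\psi(u)\rangle$ with error at most $4\theta$. For each $u'$, these estimates have mean exactly zero over $u\sim\nu$.

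Having chosen $u_1,\dots,u_t$, we can therefore choose $u_{t+1}$ so that the estimate of $\sum_{i\le t}\langle\psi(u_i),\psi(u_{t+1})\rangle$ is nonpositive. This step increases $\|\sum_i\psi(u_i)\|^2$ by at most $8t\theta+4\Gamma^2$. The list $\operatorname{Compress}(\nu)=(u_1,\dots,u_D)$ thus satisfies
$$\Big|\frac1D\sum_iV(u_i)-\mathrm E_\nu V\Big|\le2\Gamma\sqrt{\theta+\Gamma^2/D}\le\frac\eta B.\tag{4}$$

*The sweep.* Let $\pi(q')$ be the probability that $\Omega_q$ visits $q'$. It can be computed exactly.

> **Algorithm 2.** Estimating a product of tests.
>
> $\Lambda(q)\leftarrow$ the list consisting of the empty path
> **for** each later vertex $q'$ with $\pi(q')>0$, layer by layer, **do**
> &emsp;let $\nu$ be the following distribution: choose an arc $a$ from some $q''$ to $q'$
> &emsp;&emsp;with probability $\pi(q'')\Pr(a)/\pi(q')$, and append it to a uniform entry of $\Lambda(q'')$
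> &emsp;$\Lambda(q')\leftarrow\operatorname{Compress}(\nu)$
> **output** $\sum_{q'}\pi(q')\,\mathrm E_{\Lambda(q')}F$, summed over the last layer.

Consider the sum $\sum_{q'}\pi(q')\mathrm E_{\Lambda(q')}V$ over one layer. It equals $\mathrm EF$ on the first layer and the output on the last. Since $V(u)=\sum_a\Pr(a)V(ua)$, appending an arc does not change it. By (4), compression changes it by at most $\eta/B$. There are at most $B$ layers, so the total error is at most $\eta$.

Finally, let $W=(Bd)^k/\eta$. The algorithm makes $W^{O(c)}$ operations and recursive calls, and in each call the corresponding parameter is $W^{O(c)}$. The recursion has constant depth $h$, which gives the time bound. ∎

## 3. Applications to Formal Languages

We first apply Lemma 3 to general grammars. We then apply Lemma 4 to non-expansive grammars and to trace languages.

### 3.1 Context-free languages

Items with empty scope, and tree items on one position, have *level* 0. The level of any other item is the least $h$ such that all its sides have length less than $2^h$. The root item has level $H=\lfloor\log n\rfloor+1$.

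To *halve* an item of positive level, mark a midpoint of each nonempty side and apply Lemma 2. Each resulting skeleton has at most seven items, all of smaller level.

**Proposition 5.** *If $G$ has ambiguity at most $d$, then for $k\ge1$ and $0<\eta<1$ the moment $\mathrm E_\mu N^k$ can be computed deterministically within additive error $\eta$ in time $((Md)^k/\eta)^{O(\log n)}$.*

*Proof.* We first show that $\{N^k\}$ is $R$-separable with $R=(Md)^{O(k)}$. Given $X,Y,Z$, there are at most 49 maximal intervals contained in one of these sets. Mark the first position of each, and apply Lemma 2 to the root item.

An interval without marks lies inside one of $X,Y,Z$. Hence every factor $N_q$ depends on at most two of $x,y,z$. In each term of $N=\sum_\sigma\prod_qN_q$, collect the factors as follows:

- those whose scope meets both $X$ and $Y$ form $K(x,y)$;
- those whose scope avoids $Y$ form $a(x,z)$;
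- the others form $b(y,z)$.

By the bounding observation, all three are at most $d$. Raising the sum to the $k$-th power proves separability.

For distributions $\lambda,\lambda'$ on the words over a set of positions, define
$$\Delta(\lambda,\lambda')=\max_z\big|\mathrm E_\lambda N^k(\cdot,z)-\mathrm E_{\lambda'}N^k(\cdot,z)\big|,$$
where $z$ ranges over all words on the other positions. This distance is jointly convex and satisfies the triangle inequality. Replacing one factor at a time also gives
$$\Delta(\lambda\times\nu,\lambda'\times\nu')\le\Delta(\lambda,\lambda')+\Delta(\nu,\nu').\tag{5}$$

Put $\theta=\eta/14^H$. Choose a power of two $D=((Md)^k/\eta)^{O(1)}$ large enough that the bound (1) is at most $\theta$ for all $S\le D^{7H+1}$, and that each rounding below costs at most $\theta$. Let $S_h=D^{7h+1}$ and $\mu_p=N_p/T_p$.

At stage $h=0,\dots,H$ we construct, for every useful item $p$ of level at most $h$, a list $\Lambda_p$ of length $S_h$ such that
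$$\Delta(\Lambda_p,\mu_p)\le14^h\theta.$$
At stage 0 we round $\mu_p$. Lists already constructed are carried to later stages by repeating their entries.

Let $p$ have level $h\ge1$, and halve it. By Lemma 2,
$$\mu_p=\sum_\sigma\frac{\prod_{q\in\sigma}T_q}{T_p}\;\prod_{q\in\sigma}\mu_q.\tag{6}$$
For each $\sigma$, merge the lists of its items one after another by Lemma 3, repeating entries to equalize lengths. There are at most six merges, and each operand occupies at most 12 intervals. Repeating entries again if necessary, we obtain a list of length $D^6S_{h-1}$. By (5), its distance from $\prod_q\mu_q$ is at most $7\cdot14^{h-1}\theta+6\theta$.

Round the $M^{O(1)}$ weights in (6) to multiples of $1/D$, and concatenate the corresponding numbers of copies of these lists. The result has length $S_h$, and its distance from $\mu_p$ is at most $7\cdot14^{h-1}\theta+7\theta\le14^h\theta$.

We output the mean of $N^k$ over the list of the root item. The error is at most $14^H\theta=\eta$, and the time is polynomial in $S_H=D^{O(\log n)}$. ∎

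Together with Lemma 1, this yields our main result on grammars.

**Theorem 6.** *Given $n$, $\varepsilon$ and a grammar $G$ of ambiguity at most $d$, the number of words of length $n$ generated by $G$ can be computed deterministically within a factor $1\pm\varepsilon$ in time*
$$\big((n|G|d)^\kappa/\varepsilon\big)^{O(\log n)},\qquad\kappa=\min\{d,\lceil\sqrt d\log(4/\varepsilon)\rceil\}.$$

**Corollary 7.** *The census function of every finitely ambiguous context-free language has a deterministic approximation scheme working in time $(n/\varepsilon)^{O(\log n)}$. For a fixed grammar of ambiguity $O(n^a)$ and $\varepsilon\ge n^{-O(1)}$, time $\exp(O(n^{a/2}\log^3n))$ suffices.*

The case $a=1$ includes the product of any two unambiguous languages.

### 3.2 Bounded local ambiguity

Let $K$ have a finitely ambiguous grammar, and let $\lozenge$ be a new letter. The natural grammar for $(K\lozenge)^+$ can be exponentially ambiguous, but its local ambiguity is bounded. Bounded local ambiguity is also preserved by finite unions and by intersection with regular languages.

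For such grammars a typical tree need not yield a typical word. We therefore make the lists represent words instead of trees.

**Theorem 8.** *Given $n$, $\varepsilon$ and a grammar $G$ of local ambiguity at most $d$, the number of words of length $n$ generated by $G$ can be computed deterministically within a factor $1\pm\varepsilon$ in time*
$$\exp\big(O(d^{O(1)}\log^2n\,\log(n|G|/\varepsilon))\big).$$

*Proof.* For a useful item $p$, let $L_p$ be the set of words on its scope with $N_p>0$, and let $\chi_p$ be its indicator. For a skeleton $\sigma$ of $p$, put $\xi_\sigma=\prod_{q\in\sigma}\chi_q$. Note that the items of $\sigma$ are useful.

With at most 49 marks, Lemma 2 shows that at most $e=d^{98}$ of the $\xi_\sigma$ equal 1 on any word. Hence, for every set $U$ of these skeletons,
$$\prod_{\sigma\in U}(1-\xi_\sigma)=\sum_{U'\subseteq U,\ \#U'\le e}(-1)^{\#U'}\prod_{\sigma\in U'}\xi_\sigma.\tag{7}$$
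The sum has $M^{O(e)}$ terms.

Let $\mathcal F_h$ be the family of products of at most $7e(H-h)$ indicators $\chi_p$, including the constant 1. We claim that $\mathcal F_0$ is $R$-separable with $R=M^{O(e^2H)}$. Given $X,Y,Z$, use the marks of Proposition 5. If the scope of $p$ contains no mark, then $\chi_p$ depends on at most two of $x,y,z$. Otherwise $\chi_p=1-\prod_\sigma(1-\xi_\sigma)$, and (7) expresses it as a signed sum of $M^{O(e)}$ products of such indicators. Multiplying these sums and collecting factors as before proves the claim.

Let $\theta>0$ be a parameter. Choose $D=(R/\theta)^{O(1)}$ and $S_h$ as in Proposition 5, so that each merge and each rounding costs at most $\theta$. At stage $h$ we construct, for every useful $p$ of level at most $h$, a list $\Lambda_p$ of length $S_h$ and a number $c_p>0$ such that
$$\Big|c_p\,\mathrm E_{\Lambda_p}F(\cdot,z)-\sum_{x\in L_p}F(x,z)\Big|\le\delta_h\,\#L_p\tag{8}$$
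for all $F\in\mathcal F_h$ and all $z$. The errors $\delta_h$ will be increasing and less than 1. Taking $F=1$ then shows $c_p\le2\#L_p$. At stage 0 we take $c_p=\#L_p$ and round the uniform distribution, so $\delta_0=\theta$.

Let $p$ have level $h\ge1$. Halve it, obtaining skeletons $\sigma_1,\dots,\sigma_m$, and put
$$P_i=\prod_{q\in\sigma_i}L_q\subseteq L_p,\qquad g_i=\prod_{j<i}(1-\xi_{\sigma_j}).$$
Assigning each word to the first $P_i$ that contains it gives
$$\sum_{x\in L_p}F(x,z)=\sum_i\sum_{x\in P_i}g_i(x)F(x,z).$$

Merge the lists of the items of $\sigma_i$ into a list $\Lambda_i$ of length $D^6S_{h-1}$, and let $c_i=\prod_{q\in\sigma_i}c_q$. For $F'\in\mathcal F_{h-1}$, apply (8) to one factor at a time and add the merging errors. This gives
$$\Big|c_i\,\mathrm E_{\Lambda_i}F'(\cdot,z)-\sum_{x\in P_i}F'(x,z)\Big|\le(7\cdot2^6\delta_{h-1}+6\cdot2^7\theta)\,\#P_i.$$

If $F\in\mathcal F_h$, then by (7) the function $g_iF$ is a signed sum of $M^{O(e)}$ members of $\mathcal F_{h-1}$. Hence the measure $\lambda(x)=\sum_ic_i\,g_i(x)\Lambda_i(x)$ gives $\sum_{x\in L_p}F(x,z)$ with error at most $M^{O(e)}(\delta_{h-1}+\theta)\#L_p$.

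Let $c_p$ be the total mass of $\lambda$. The distribution $\lambda/c_p$ is supported on at most $mD^6S_{h-1}$ points. Rounding it to a list of length $S_h$ therefore changes means by at most $m/D\le\theta$. We obtain (8) with
$$\delta_h=M^{O(e)}(\delta_{h-1}+\theta).$$

A choice $\theta=\varepsilon M^{-O(eH)}$ ensures $\delta_H\le\varepsilon$. We output $c_p$ for the root item, which is correct by (8) with $F=1$.

All denominators are powers of $D$, with exponents growing by a constant factor at each stage, so all numbers have polynomial length. The time is $D^{O(H)}$, as claimed. ∎

### 3.3 Non-expansive grammars

The *Strahler number* of a leaf is 0. An internal node whose children have numbers $i$ and $j$ has number $\max\{i,j\}$ if $i\ne j$, and $i+1$ otherwise.

A grammar is *non-expansive* if no variable derives a sentential form containing two copies of itself. Linear grammars have this property, and conversion to Chomsky normal form preserves it. In a production $A\to A'A''$ of such a grammar, one of $A',A''$ reaches strictly fewer variables than $A$. By induction, Strahler numbers are therefore bounded by the number of variables.

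**Theorem 9.** *Fix $h$. Given $n$, $\varepsilon$ and a grammar $G$ of ambiguity at most $d$ whose trees have Strahler number at most $h$, the number of words of length $n$ generated by $G$ can be computed deterministically within a factor $1\pm\varepsilon$ in time $((n|G|d)^\kappa/\varepsilon)^{O(1)}$.*

*In particular, the census function of every finitely ambiguous non-expansive grammar has a deterministic fully polynomial approximation scheme.*

*Proof.* By Lemmas 1 and 4, it suffices to construct a system of tests with $B=M^{O(1)}$ and $c=O(1)$, whose source generates $\mu$ and in which $N$ is a test of bounded order. Constants may depend on $h$. We annotate each variable with the Strahler number of its subtree, so that every tree item has a *number*. This does not change the number of trees of a word.

*The source.* First choose the number of the root, with probability proportional to the number of trees. Thereafter a vertex is the set of items not yet expanded. Expand the leftmost item $p$ of least number. Choose a production with children $p_1,p_2$ with probability $T_{p_1}T_{p_2}/T_p$, or a terminal production with probability $1/T_p$. Every tree is produced with probability $1/T$.

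An item of least number $j$ is replaced by items of numbers $j$ and $j'<j$, by two of number $j-1$, or by a letter. Hence no number ever occurs more than twice. A vertex has at most $2h+2$ items, so there are $M^{O(1)}$ vertices. The scopes determine the number of steps remaining, so the source is layered. Let $X_q$ be the set of positions whose letters have not yet been chosen at $q$.

*The tests.* A *chain* on an interval $(i,j]$ is an acyclic multigraph whose vertices carry positions in $[i,j]$, with an initial vertex at $i$ and a final vertex at $j$. It has two kinds of arcs:

- an arc from position $a$ to $b>a$ carries a tree item $p$ with scope $(a,b]$, and has value $N_p(w)$;
- an arc between equal positions carries a constant in $\mathbf N$.

The value of the chain is the sum, over the paths from its initial to its final vertex, of the product of the arc values. Its order is one more than the largest number of its items, or 0 if it has none.

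The tests at $q$ are the chains on intervals inside $X_q$, of description length at most a suitable fixed power of $M$, whose value is at most $d$ on all words. The function $N$ is a test of order at most $h+1$, with one arc for each possible number of the root.

*The expansion (3).* Let $f$ be a test at $q$ of order $j\ge1$, and let $q'$ be a later vertex. Call the positions of $X_{q'}$ *free* and the others *fixed*. The interval of $f$ splits into at most $4h+5$ maximal free or fixed intervals. Mark the first position of each.

Classify the paths of $f$ by the arcs whose items contain a mark. There are $O(1)$ such arcs on a path. The stretches before, between and after them sum to subchains whose intervals contain no mark. Apply Lemma 2 to each marked item.

This writes $f$ as a sum of $M^{O(1)}$ products of $O(1)$ factors on disjoint sets of positions. Each factor depends only on free letters, or only on fixed letters, or is a function $N_{(s,t)}$ with one nonempty free side and one nonempty fixed side. In the last case $s$ has number at most $j-1$. This case cannot occur if $j=1$.

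Consider such a factor, and suppose by symmetry that its left side is fixed. It is the value of a chain on its right side, constructed as follows. The vertices are the tree items that can lie between $t$ and $s$, each placed at the right end of its scope. A production leading from a child $v$ to its parent $v'$, with sibling $p$, gives an arc from $v$ to $v'$. The arc carries $p$ if $p$ is a right sibling. If $p$ is a left sibling, it carries the constant value of $N_p$ on the fixed letters.

A path from $t$ to $s$ has at most one arc carrying an item of number $j-1$, since two would force $s$ to have number at least $j$. Classify the paths by this arc, if it is present. Then $N_{(s,t)}$ is the sum of one chain of order less than $j$ and of $M^{O(1)}$ terms
$$f'\cdot N_p\cdot f'',$$
where $f'$ and $f''$ are chains of order less than $j$, and $p$ has free scope. As functions of all the letters, these three factors again depend on disjoint sets of positions.

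Substitute these expressions in $f$. Discard the terms in which some factor vanishes identically as a function of all its letters, free and fixed. This is detected by replacing each $N_p$ with $T_p$, and does not depend on the path $u$ from $q$ to $q'$.

In each remaining term, let $\beta$ be the product of the factors depending only on free letters. Let $\alpha$ be the product of the others, with the letters chosen by $u$ substituted. By the bounding observation, $\beta$ and every factor of $\alpha$ are at most $d$. Each factor of $\alpha$ is a constant or a chain of order less than $j$. These chains have tree items as vertices and values of the $N_p$ as constants, so their sizes are bounded by a fixed power of $M$. This proves (3). ∎

### 3.4 Rational trace languages

Fix an independence alphabet $(\Sigma,I)$, and write $\sim$ for trace equivalence. We identify an occurrence in a word as the $i$-th occurrence of its letter. Two words are equivalent exactly when they have the same occurrences and agree on the order of every dependent pair. Every letter is dependent on itself.

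For a finite automaton $\mathcal W$, let $\hat{\mathcal W}(y)$ be the number of its accepting runs whose label is equivalent to $y$. We allow silent transitions in acyclic automata. This number is computable in polynomial time by dynamic programming over the prefixes of the trace (Bertoni, Mauri and Sabadini, 1989). For a deterministic automaton accepting $L$, it equals $\#(L\cap[y])$.

**Theorem 10.** *Fix $(\Sigma,I)$. Given $n$, $\varepsilon$ and a finite automaton $\mathcal A$ with $\hat{\mathcal A}\le d$ on $\Sigma^n$, the number of traces of length $n$ having a representative accepted by $\mathcal A$ can be computed deterministically within a factor $1\pm\varepsilon$ in time $((n|\mathcal A|d)^\kappa/\varepsilon)^{O(1)}$.*

*In particular, the census function of every finitely ambiguous rational trace language has a deterministic fully polynomial approximation scheme.*

*Proof.* We again construct a system of tests. The source is the automaton unrolled to length $n$, with transition probabilities proportional to the numbers of accepting completions. It generates a uniform accepting run. Tests depend only on the label of a path.

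For $\mathbf m\in\{0,\dots,n\}^\Sigma$, let $v|_{\mathbf m}$ be the subword of $v$ that keeps the first $m_a$ occurrences of each letter $a$, or all of them if there are fewer. A test is a function
$$f(v)=\hat{\mathcal W}(v|_{\mathbf m}),$$
where $\mathcal W$ is acyclic, each of its states lies on an accepting run, and $\hat{\mathcal W}\le d$ on all words. We include the constants $0,\dots,d$. The order of $f$ is the number of nonzero entries of $\mathbf m$. The unrolled automaton, with $\mathbf m=(n,\dots,n)$, presents the ambiguity as a test of order $\#\Sigma$.

We verify (3) with $c=1$. Let $x=u|_{\mathbf m}$ have Parikh vector $\mathbf e$. Then $(uv)|_{\mathbf m}=xy$, where $y=v|_{\mathbf m-\mathbf e}$. The case $\mathbf e=0$ is covered by a single term, in which $\beta(v)=\hat{\mathcal W}(v|_{\mathbf m})$ and $\alpha$ is the constant indicating that $\mathbf e=0$.

Suppose $\mathbf e\ne0$. Cut an accepting run with label $z\sim xy$ just after the last occurrence that comes from $x$. Write $z=z_1z_2$ accordingly. Let $a$ be the last letter of $z_1$, and let $p$ be the state at the cut.

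Let $\mathbf m'$ count the occurrences from $y$ in $z_1$. They form the subword $y'=y|_{\mathbf m'}=v|_{\mathbf m'}$; let $y''$ be the remaining subword of $y$. Restricting the equivalence $z\sim xy$ to subsets of the occurrences gives
$$z_1\sim xy',\qquad z_2\sim y'',\qquad y\sim y'y''.$$
Moreover $m'_a=0$, since the occurrences of $a$ from $y$ follow those from $x$. Conversely, if these conditions hold and $z_1$ ends in $a$, then $z_1z_2\sim xy$ and the cut falls at the end of $z_1$.

We therefore obtain (3) by using the indices $s=(\mathbf e,a,\mathbf m',p)$ with $e_a>0$, $\mathbf m'\le\mathbf m-\mathbf e$ and $m'_a=0$, and the following functions.

- $\beta_s(v)$ is zero unless $y'$ has Parikh vector $\mathbf m'$ and $y\sim y'y''$. In that case it counts the runs from $p$ to a final state with label equivalent to $y''$.
- $\alpha_{s,u}(v)$ is zero unless $x$ has Parikh vector $\mathbf e$. In that case it counts the runs from the initial state to $p$ whose label is equivalent to $xy'$ and whose last transition reads $a$.

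The function $\beta_s$ does not depend on $u$. Prepending a fixed run that reaches $p$ shows that $\beta_s\le d$.

It remains to present $\alpha_{s,u}$ as $\hat{\mathcal W}'(v|_{\mathbf m'})$. A state of $\mathcal W'$ consists of a state of $\mathcal W$ and the Parikh vector of the part of $x$ consumed so far. Silent transitions are copied. A transition reading $b$ can be simulated in two ways:

- silently, consuming the next occurrence of $b$ in $x$, provided all earlier occurrences of $x$ dependent on $b$ have been consumed;
- by reading $b$, provided all occurrences of $x$ dependent on $b$ have been consumed.

The move that exhausts $x$ is kept only if it consumes $a$ and enters $p$. It leads to the final state, which has no outgoing moves. We then delete the states that lie on no accepting run.

The accepting runs of $\mathcal W'$ with label equivalent to $y'$ correspond bijectively to the runs counted by $\alpha_{s,u}$. Appending a fixed accepting continuation from $p$ shows that $\hat{\mathcal W}'\le d$ on all words.

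Since $\mathbf m'\le\mathbf m$ and $m'_a=0<m_a$, the order has decreased. The size has grown by a factor $O((n+1)^{\#\Sigma})$, and this can happen at most $\#\Sigma$ times. Hence all the tests that arise have polynomial size, and Lemmas 1 and 4 apply. ∎

## 4. Some Remarks

We record two consequences that concern the other themes of Santini (1999).

### 4.1 Auxiliary pushdown automata

Consider a one-way nondeterministic auxiliary pushdown automaton working in logarithmic space and polynomial time. Santini (1999, Section 4.2) constructs, in time polynomial in $n$, a grammar with the same words of length $n$, in which no word has more trees than accepting computations. Theorem 6 then gives the following.

**Corollary 11.** *If such an automaton has polylogarithmic ambiguity, its census function has a deterministic quasi-polynomial approximation scheme.*

### 4.2 Ranking

Exact ranking can be $\sharp\mathrm P$-hard for a union of two unambiguous languages (Huynh, 1990). Our schemes give a ranking in which a small fraction of the ranks is left unused.

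**Corollary 12.** *Let $L$ be a finitely ambiguous context-free language, and order $\Sigma^n$ lexicographically. There is a strictly increasing map*
$$L\cap\Sigma^n\longrightarrow\{1,\dots,\lfloor(1+\varepsilon)C_L(n)\rfloor\}$$
*that can be computed and inverted deterministically in time $(n/\varepsilon)^{O(\log n)}$. If $L$ has a finitely ambiguous non-expansive grammar, the time is polynomial in $n$ and $1/\varepsilon$.*

*Proof.* Let $c(u)$ count the words of $L\cap\Sigma^n$ with prefix $u$, and put $\delta=\varepsilon/(2n+2)$. Intersecting the grammar with a deterministic automaton increases neither the ambiguity nor the Strahler numbers. By Theorem 6 or Theorem 9, we can therefore compute $\tilde c(u)$ with $c(u)\le\tilde c(u)\le(1+\delta)c(u)$.

Put $U(u)=\lfloor(1+\delta)^{n-|u|}\tilde c(u)\rfloor$. Then $\sum_aU(ua)\le U(u)$. On $\Sigma^n$ the function $U$ is the indicator of $L$, and on the empty word it is at most $(1+\varepsilon)C_L(n)$.

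Give each prefix $u$ an interval of $U(u)$ integers, starting from 1 for the empty word. Place the intervals of its extensions $ua$ consecutively at the beginning of the interval of $u$. The map and its inverse are both computed by one descent through the prefixes. ∎

## 5. Conclusions and Open Problems

Randomness can be removed from approximate counting for all finitely ambiguous context-free languages at quasi-polynomial cost. For non-expansive grammars and rational trace languages of finite ambiguity, polynomial time suffices.

We have not obtained polynomial time for every finitely ambiguous grammar. The lists of Proposition 5 grow by a polynomial factor at each of $O(\log n)$ stages, while the exponent in Theorem 9 grows with the Strahler number. The union of two deterministic context-free languages is a natural first case.

We have also not derandomized the schemes for arbitrary ambiguity. In Theorem 8, the hypothesis is used only to truncate the expansion (7), and it is open whether the theorem holds without it. A bound polynomial in $d$ in Theorem 9 would have a further consequence. A DNF formula with $d$ terms is described by a right-linear grammar of ambiguity at most $d$, so one would obtain a deterministic fully polynomial scheme for DNF counting. To our knowledge this is still open (see Gopalan, Meka and Reingold, 2013).
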